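# Sharper bounds on the gap between scalar and vector solutions of generalized combination networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wei, Puchinger, Wachter-Zeh and Schwartz proved that the gap between optimal scalar and vector linear solutions of a non-minimal generalized combination network with direct links is $\Theta(\log r)$, where $r$ is the number of middle nodes. The known bounds on the coefficient of $\log r$ differ by an unbounded factor, even when each receiver sees only $\alpha=3$ middle nodes. We determine the coefficient within a factor $2(\alpha-1)$ for all these networks. The main tool is a construction from random matrices of linearized polynomials, which improves the Lovász local lemma exponent by an unbounded factor. We also show that the known lower bound on the coefficient can be too small by a factor of order $\log\alpha$, and that it is exact once $\alpha$ exceeds an explicit threshold.

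## 1. Introduction

In the generalized combination network $(\varepsilon,\ell)\text{-}\mathcal N_{h,r,\alpha\ell+\varepsilon}$ of [2], a source holding $h$ messages is joined to each of $r$ middle nodes by $\ell$ links. Every set of $\alpha$ middle nodes feeds one receiver, through $\ell$ links per node. Each receiver also has $\varepsilon$ direct links from the source. Throughout we assume
$$\alpha\ge2,\qquad \ell,\varepsilon\ge1,\qquad h>\ell+\varepsilon,\qquad \eta:=\alpha\ell+\varepsilon-h\ge1 .$$
This is the range in which [1] proves that the gap is $\Theta(\log r)$.

A *$(q,t)$-linear solution* is equivalent to a list of matrices $A_1,\dots,A_r\in\mathbb F_q^{\ell t\times ht}$ such that any $\alpha$ of them, stacked, have rank at least
$$(h-\varepsilon)t=(\alpha\ell-\eta)t$$
(see [1, Section III]). Let $r_{\max}(q,t)$ be the largest length of such a list. Let $q_s$ be the least $q$ admitting a $(q,1)$-linear solution, and let $q_v$ be the least value of $q^t$ admitting a $(q,t)$-linear solution. With logarithms to base 2, put
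$$\operatorname{gap}=\log q_s-\log q_v,\qquad R=\log r,$$
$$g_-=\liminf_{r\to\infty}\frac{\operatorname{gap}}R,\qquad g_+=\limsup_{r\to\infty}\frac{\operatorname{gap}}R .$$
Implied constants may depend on $h,\ell,\varepsilon,\alpha$, but not on $q,t,r$.

### 1.1 Previous results

Using the local lemma, Liu et al. [1, Theorem 3] proved that a $(q,t)$-linear solution exists whenever
$$r\le\beta_\alpha\, q^{(\varepsilon t+1)(\eta t+1)/(\alpha-1)},\tag{1}$$
where $\beta_\alpha>0$ depends only on $\alpha$. The packing bound of Etzion and Zhang [3], whose constant was improved in [1], is $r_{\max}=O(q^{\ell t(\varepsilon t+1)})$. These lead to the main theorem of [1]:
$$\frac1{\ell(\varepsilon+1)}\le g_-\le g_+\le\frac{\alpha-1}{(\varepsilon+1)(\eta+1)}.\tag{2}$$

The following results supplement (2).

* Lifted maximum rank distance (MRD) codes give solutions when $h\le2\ell+\varepsilon$ [1, 2, 4]. They determine $g_\pm$ when $h\le2\ell$ or $\alpha=2$.
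* Reed–Solomon codes over $\mathbb F_{q^\ell}$ give $g_+\le1/\ell$ when $h\le\alpha\ell$.
* Qian, Wang, Xie and Ge [5] proved $r_{\max}=O\big(q^{(h-\ell)t\lceil(\eta t+1)/(\alpha-1)\rceil}\big)$. Their asymptotically tight results concern a different limit, in which the ambient dimension grows and $q$ is fixed.

Recent bounds of Zhou and Fu [6] concern families in which any $\alpha$ subspaces are independent, that is, the case $\eta=0$.

For every fixed $\alpha\ge3$, these results leave an unbounded ratio between the upper and lower bounds on $g_\pm$. For $h=\alpha\ell$ and $\varepsilon\approx\sqrt\ell$, the ratio is about $\sqrt\ell$.

### 1.2 New results

Define
$$\mu=\min\{\varepsilon,\eta\},\qquad c=\min\{\alpha,\lceil h/\ell\rceil\}-1,$$
$$\Gamma=\max\Big\{\ell,\frac{h-\ell}{\alpha-1}\Big\},\qquad \Delta=\max\{\ell,\ h-(\alpha-1)\ell\}.$$
If $h\le\alpha\ell$, then simply $\mu=\varepsilon$, $\Gamma=\Delta=\ell$ and $c=\lceil h/\ell\rceil-1$.

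**Theorem 1.** *For all parameters as above,*
$$\frac{R}{\Delta(\mu+1)}-\sqrt{\frac{cR}{\Gamma\mu}}-O(1)\ \le\ \operatorname{gap}\ \le\ \frac{cR}{\lfloor\Gamma\rfloor(\mu+1)}-\sqrt{\frac R{\Gamma\mu}}+O(1).$$
*Moreover,*
$$\frac1{\Delta(\mu+1)}\le g_-\le g_+\le\frac{2(\alpha-1)}{\Delta(\mu+1)}.\tag{3}$$
*When $h\le\alpha\ell$, the factor $2(\alpha-1)$ can be replaced by $\lceil h/\ell\rceil-1$.*

The factor in (3) cannot be replaced by an absolute constant. To state this, put
$$\gamma_\alpha=1+\sum_{i=1}^{\lfloor(\alpha-1)/2\rfloor}\frac1{2i}.$$
Thus $\gamma_3=3/2$ and $\gamma_\alpha>\frac12\ln\alpha$.

**Theorem 2.** *Let $\alpha\ge3$ and $w=\eta+\alpha+1$. If $w\le\gamma_\alpha\ell$, then*
$$g_-\ge\frac{\gamma_\alpha}{w(\Delta+w)}.$$
*In particular, let $h=\alpha\ell$ with $\alpha$ fixed. As $\varepsilon\to\infty$ and $\ell/\varepsilon\to\infty$,*
$$\frac{\gamma_\alpha-o(1)}{\ell(\varepsilon+1)}\le g_-\le g_+\le\frac{\alpha-1}{\ell(\varepsilon+1)}.$$

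In this range both sides of (2) are improved. For $\alpha=3$ the remaining ratio is $4/3+o(1)$.

For large $\alpha$ we find the leading term exactly, and the second term within 7%.

**Theorem 3.** *If $\alpha>(\lceil h/\ell\rceil+1)^{\varepsilon+1}$, then*
$$\frac R{\ell(\varepsilon+1)}-\sqrt{\frac{8R}{7\ell\varepsilon}}-O(1)\ \le\ \operatorname{gap}\ \le\ \frac R{\ell(\varepsilon+1)}-\sqrt{\frac R{\ell\varepsilon}}+O(1).$$

The existence of some threshold for this leading term can be deduced from subspace-evasive sets [7, 8] in the space of $\ell\times(h-\ell)$ matrices. That route evades all affine subspaces of dimension $\ell(h-\ell-\varepsilon-1)$, so its threshold must grow with $\ell$. The threshold in Theorem 3 depends only on $h/\ell$ and $\varepsilon$.

The main new ingredient of Theorem 1 is the following construction.

**Theorem 4.** *For every prime power $q$ and every $t\ge1$,*
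$$r_{\max}(q,t)\ \ge\ \frac{q^{\lfloor\Gamma t\rfloor(\mu t+1)/c}}{8(\mu t+1)}.$$

This exponent is at least $\ell t/(\max\{\varepsilon,\eta\}t+1)$ times the exponent in (1). When $\alpha=2$ or $h\le2\ell$, it equals the optimal MRD exponent.

**Example.** Take $\alpha=3$, $\ell=100$, $h=300$ and $\varepsilon=11$.

| | lower bound on $g_-$ | upper bound on $g_+$ |
|---|---|---|
| Liu et al. [1] | $1/1200$ | $1/72$ |
| All bounds in Section 1.1 | $1/1200$ | $1/100$ |
| This paper | $1/832$ | $1/600$ |

### 1.3 Notation

Given $t$, write
$$n=ht,\qquad k=\ell t,\qquad s=\varepsilon t+1,\qquad u=\eta t+1,\qquad d=n-s=\alpha k-u.$$
Note that $d\ge k$. Enlarging row spaces preserves a solution. So a solution may be viewed as a list of $k$-dimensional subspaces of $\mathbb F_q^n$, with repetitions allowed, no $\alpha$ of which lie in a common $d$-dimensional subspace. We use the standard estimate
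$$q^{x(m-x)}\le{m\brack x}_q<4q^{x(m-x)}.$$

## 2. The construction

Let $K=\mathbb F_{q^b}$ and $Q=q^b$. Let $S$ be the ring of skew polynomials $\sum_{i\ge0}a_i\tau^i$ over $K$, with multiplication determined by $\tau a=a^q\tau$. We also use skew Laurent polynomials, in which finitely many negative powers of $\tau$ are allowed. The degree is the largest exponent that occurs, and $\deg0=-\infty$. Degrees add under multiplication, so these rings have no zero divisors. Write $S_{\le m}$ for the set of elements of $S$ of degree at most $m$.

The ring $S$ acts $\mathbb F_q$-linearly on $K$ by
$$\Big(\sum a_i\tau^i\Big)(y)=\sum a_iy^{q^i}.$$
Products act by composition. Every $\mathbb F_q$-linear map $K\to K$ is induced by an element of degree less than $b$.

In the next two lemmas, $c\ge1$ and $e\ge0$ are arbitrary integers. Write $e=e_1+\dots+e_c$, where the $e_j$ are nonnegative integers differing by at most one. Define a space of row vectors
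$$V=\{(f_1,\dots,f_c)\in S^c:\ \deg f_j\le e_j\}.$$

**Lemma 5.** *Let $M$ be a $c\times c$ matrix whose rows are independent uniform elements of $V$. Then*
$$\Pr\big[\dim_{\mathbb F_q}\ker(M:K^c\to K^c)>e\big]\le\frac{e+1}{(Q-1)Q^e}.$$

For a uniform square matrix over $\mathbb F_q$, the corresponding probability is of order $q^{-(e+1)^2}$. The bound here is about $q^{-b(e+1)}$, which is far smaller when $b\gg e$.

The case $c=1$ is the root bound behind Gabidulin codes [9]. Step 1 below is an elementary form of the degree bound for Dieudonné determinants (compare [10]). Counting singular matrices by their kernel vectors follows Katznelson's approach for integer matrices [11].

*Proof.* Define the *weight* of a column $g\in S^c$ to be $\max_j(\deg g_j+e_j)$. A nonzero column has weight at least $\min_j e_j$. If $m\ge\min_je_j$, then $m-e_j+1\ge0$ for every $j$, and therefore
$$\#\{g:\ g\text{ has weight at most }m\}=Q^{c(m+1)-e}.\tag{4}$$
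Call $M$ *bad* if its kernel $W\subseteq K^c$ has $\mathbb F_q$-dimension greater than $e$.

**Step 1.** *If $M$ is bad, then $Mg=0$ in $S^c$ for some nonzero $g$ of weight at most $e$.*

Consider the rows $f\in S^c$ with $\deg f_j\le b+e_j$ for all $j$. There are $Q^{c(b+1)+e}$ of them. Restriction to $W$ is an additive surjection from these rows onto $\operatorname{Hom}_{\mathbb F_q}(W,K)$, which has at least $Q^{e+1}$ elements. Hence fewer than $Q^{c(b+1)}$ of them vanish on $W$.

For each of the $Q^{c(b+1)}$ rows $a\in(S_{\le b})^c$, the row $aM$ satisfies these degree bounds and vanishes on $W$. So $aM=0$ for some $a\ne0$. Fix such an $a$, and an index $i$ with $a_i\ne0$.

If $g$ has weight at most $e$, then $p=Mg$ lies in $(S_{\le e})^c$ and satisfies $ap=0$. The entry $p_i$ is then determined by the other entries. So $p$ takes at most $Q^{(c-1)(e+1)}$ values. By (4), there are $Q^{(c-1)(e+1)+1}$ choices of $g$. Two of them have the same image, and their difference is the required column.

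**Step 2.** Call a nonzero column $g$ of weight $m$ *full* if the map $V\to S_{\le m}$, $f\mapsto fg$, is surjective. *A nonzero solution of $Mg=0$ of minimum weight is full.*

Suppose that such a solution $g$, of weight $m$, is not full. The map $f\mapsto fg$ is left $K$-linear. Hence some nonzero functional
$$\sum_{i=0}^m p_i\tau^i\longmapsto\sum_{i=0}^m p_i\phi_i\qquad(\phi_i\in K)$$
vanishes on its image. Put $\Phi=\sum_{i=0}^m\tau^{-i}\phi_i$. Then $-m\le\deg\Phi\le0$, and the functional sends $p$ to the constant coefficient of $p\Phi$.

Take $f$ with $\tau^i$ in position $j$ and zeros elsewhere, where $0\le i\le e_j$. The constant coefficient of $\tau^ig_j\Phi$ vanishes, so the coefficient of $\tau^{-i}$ in $g_j\Phi$ vanishes. We can therefore write
$$g_j\Phi=g_j^++g_j^-,$$
where $g_j^+$ involves only positive powers of $\tau$ and $\deg g_j^-<-e_j$.

Now $Mg^++Mg^-=Mg\Phi=0$. The first summand involves only positive powers, and the second only negative powers. Hence $Mg^+=0$. The column $g^+\tau^{-1}$ lies in $S^c$, is annihilated by $M$, and has weight less than $m$. By minimality, $g^+=0$.

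It follows that $\deg(g_j\Phi)<-e_j$ for all $j$. But some $j$ has $\deg g_j=m-e_j$, and for this $j$ we have $\deg(g_j\Phi)\ge-e_j$. This is a contradiction.

**Step 3.** Fix a full column $g$ of weight $m$. Each row of $M$ annihilates $g$ with probability $Q^{-(m+1)}$, independently of the other rows. By (4), the expected number of full columns $g$ of weight at most $e$ with $Mg=0$ is at most
$$\sum_{m=\min_je_j}^{e}Q^{c(m+1)-e}\,Q^{-c(m+1)}\le(e+1)Q^{-e}.$$

If $M$ is bad, Steps 1 and 2 give at least $Q-1$ such columns: the right multiples $g\lambda$, $\lambda\in K^*$, of a nonzero solution of minimum weight. Markov's inequality completes the proof. ∎

**Lemma 6.** *There is a list of at least $q^{b(e+1)/c}/(8(e+1))$ matrices $G_i\in\mathbb F_q^{b\times cb}$ such that, for all indices $i_0<\dots<i_c$, the square matrix*
$$\begin{pmatrix}G_{i_1}-G_{i_0}\\ \vdots\\ G_{i_c}-G_{i_0}\end{pmatrix}\tag{5}$$
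*has rank at least $cb-e$.*

*Proof.* Put $p=2(e+1)Q^{-(e+1)}$ and $y=p^{-1/c}$. The claimed length is at most $y/4$. If $y<1$, a single matrix suffices.

Otherwise, choose $N=\lfloor y\rfloor\ge y/2$ independent uniform elements of $V$. Let $G_1,\dots,G_N$ be the matrices of the induced maps $K^c\to K$, with respect to a fixed basis of $K$ over $\mathbb F_q$.

For fixed $i_0<\dots<i_c$, the $c$ differences are independent and uniform in $V$. By Lemma 5, the rank condition fails with probability at most $p$. The expected number of failing index sets is at most $N^{c+1}p/2\le N/2$. Take an outcome with at most $N/2$ failing sets, and delete one index from each. At least $N/2\ge y/4$ matrices remain. ∎

**Proof of Theorem 4.** Apply Lemma 6 with $b=\lfloor\Gamma t\rfloor$, $e=\mu t$, and $c$ as in Section 1.2.

Suppose first that $h\le\alpha\ell$. Then $b=k$, $e=\varepsilon t$, $n\le(c+1)k$ and $c+1\le\alpha$. Any $c+1$ of the matrices $(I_k\mid G_i)$, stacked, have right kernel of dimension at most $e$, as one sees by subtracting the first block row from the others. Let $A_i$ consist of the first $n$ columns of $(I_k\mid G_i)$. Deleting columns cannot increase the dimension of the right kernel. So any $c+1$ of the $A_i$, and hence any $\alpha$ of them, have rank at least $n-\varepsilon t$.

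Suppose now that $h>\alpha\ell$. Then $c=\alpha-1$, $e=\eta t$, $b\ge k$ and $k+cb\le n$. Let $G_i'$ consist of the first $k$ rows of $G_i$, and put
$$A_i=(I_k\mid G_i'\mid0)\in\mathbb F_q^{k\times n}.$$
Any $ck$ rows of (5) have rank at least $ck-e$. So any $\alpha$ of the $A_i$ have rank at least $k+ck-e=(\alpha\ell-\eta)t$. ∎

## 3. Upper bounds on $r_{\max}$

### 3.1 Pigeonhole bounds

The arguments in this subsection are standard. In Lemmas 7 and 9, $n$ and $k$ are arbitrary positive integers.

**Lemma 7.** *Let $0\le x\le k\le n$. In any list of more than $4q^{x(n-k)}$ subspaces of $\mathbb F_q^n$ of dimension at most $k$, some two span a space of dimension at most $2k-x$.*

*Proof.* Enlarge all members to dimension $k$. The length of the list exceeds ${n\brack x}_q/{k\brack x}_q$, so two members share an $x$-dimensional subspace. ∎

**Proposition 8.** *The following bounds hold.*

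1. $r_{\max}(q,t)\le4\alpha\, q^{ks}$.
2. $r_{\max}(q,t)\le4\alpha\, q^{(n-k)\lceil u/(\alpha-1)\rceil}$.
3. $r_{\max}(q,t)\le4\alpha\, q^{\Delta t(\mu t+1)}$.

Parts 1 and 2 are the bounds of [3] and [5], stated here for lists.

*Proof.* (1) Each $d$-dimensional subspace contains fewer than $\alpha$ members. Thus $r{n-k\brack d-k}_q\le\alpha{n\brack d}_q$, which gives the bound.

(2) Put $x=\lceil u/(\alpha-1)\rceil$. Since $d\ge k$, we have $x\le k$. Any $\alpha$ members with a common $x$-dimensional subspace would span dimension at most $\alpha k-(\alpha-1)x\le d$. Thus $r{k\brack x}_q\le\alpha{n\brack x}_q$.

(3) If $h\le\alpha\ell$, this is part 1. Otherwise $\mu t+1=u<s$ and $\Delta t=k+s-u$. If $u>k$, part 1 again suffices, because
$$u(k+s-u)-ks=(u-k)(s-u)\ge0.$$
If $u\le k$, take the quotient by a subspace of dimension $(\alpha-2)k$ containing $\alpha-2$ members. The images of two remaining members cannot span dimension at most $2k-u$. Lemma 7 gives $r\le\alpha-2+4q^{u\Delta t}$. ∎

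### 3.2 A stronger bound for triples

**Lemma 9.** *Let $0\le x\le v\le k$ and $n\ge3k$. In any list of more than*
$$96\,q^{\max\{x(n-k),\ v(n-2k+x)\}}$$
*subspaces of $\mathbb F_q^n$ of dimension at most $k$, some three span a space of dimension at most $3k-x-v$.*

*Proof.* Enlarge the members $U_1,\dots,U_N$ to dimension $k$, and suppose that there is no such triple. Put $m=n-2k+x$, so that $m\ge k\ge v$.

Count the triples $(Y,i,j)$ with $\dim Y=x$ and $Y\subseteq U_i\cap U_j$. By Cauchy–Schwarz,
$$\sum_{i,j}{\dim(U_i\cap U_j)\brack x}_q\ \ge\ N^2\,{k\brack x}_q^2\Big/{n\brack x}_q.\tag{6}$$

Fix $i$. At most one index $j\ne i$ has $2\dim(U_i\cap U_j)\ge x+v$, because two such indices would form a forbidden triple with $i$. This index and $j=i$ together contribute at most $2{k\brack x}_q$ to the sum.

Next consider the indices $j\ne i$ with $\dim(U_i\cap U_j)=z$, where $z=x+a$, $a\ge0$ and $2z<x+v$. Their images in $\mathbb F_q^n/U_i$ have dimension $k-z$. No two of these images span dimension at most
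$$2k-x-v=2(k-z)-(x+v-2z).$$
Since $0<x+v-2z\le k-z$, Lemma 7 shows that there are at most $4q^{(v-x-2a)(m+a)}$ such indices. Each contributes at most $4q^{xa}$. Moreover,
$$xa+(v-x-2a)(m+a)=(v-x)m+a(v-2m-2a)\le(v-x)m-2a^2.$$
As $\sum_{a\ge0}q^{-2a^2}\le4/3$, all these indices together contribute at most $22q^{(v-x)m}$.

Substituting into (6) gives
$$N\le\frac{{n\brack x}_q}{{k\brack x}_q^2}\Big(2{k\brack x}_q+22q^{(v-x)m}\Big)\le8q^{x(n-k)}+88q^{vm}.$$
This contradicts the assumed length of the list. ∎

**Proposition 10.** *Let $\alpha\ge3$ and $w=\eta t+\alpha+1$. If $w\le\gamma_\alpha\ell t$, then*
$$r_{\max}(q,t)\le\alpha+96\,q^{w(\Delta t+w)/\gamma_\alpha}.$$

*Proof.* Put $j=\lfloor(\alpha-1)/2\rfloor$ and $\gamma=\gamma_\alpha$. Define
$$v=\Big\lceil\frac{u+j}\gamma\Big\rceil,\qquad x_i=\Big\lfloor\frac v{2i}\Big\rfloor\quad(1\le i\le j),\qquad X_i=\sum_{l>i}x_l,\qquad X=X_0.$$
Since $j+\gamma\le\alpha$, we have $v\gamma\le u+\alpha=w$. Consequently
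$$v\le k,\qquad X\le w,\qquad v+X\ge v\gamma-j\ge u.$$
Let $E=v(\Delta t+X)$, so that $E\le w(\Delta t+w)/\gamma$. Suppose that a solution has more than $\alpha+96q^E$ members. Embed its ambient space in a space of dimension $\max\{n,\alpha k\}=(\alpha-1)k+\Delta t$.

For $i=j,j-1,\dots,1$, we construct a subspace $T_i$ that contains $\alpha-2i-1$ selected members and has dimension
$$\dim T_i=(\alpha-2i-1)k-X_i.$$
For $T_j$, take the zero space if $\alpha$ is odd, and one member if $\alpha$ is even.

The quotient by $T_i$ has dimension $n_i=2ik+\Delta t+X_i$. Since $k\le\Delta t$,
$$x_i(n_i-k)\le\frac v{2i}\big((2i-1)k+\Delta t+X\big)\le E.$$
If $i\ge2$, Lemma 7 therefore gives two unselected members whose images lie in a subspace of dimension $2k-x_i$. Select them, and let $T_{i-1}$ be the preimage of that subspace.

At the last stage, $n_1\ge3k$, $x_1(n_1-k)\le E$ and $v(n_1-2k+x_1)=E$. Lemma 9 gives three unselected members whose images span dimension at most $3k-x_1-v$. Together with the selected members, they form $\alpha$ members spanning dimension at most
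$$\alpha k-X-v\le\alpha k-u=d.$$
This is a contradiction. ∎

Lemma 9 also applies to a problem posed in [2]: how many $t$-dimensional subspaces of $\mathbb F_q^{3t}$ can there be if any three span dimension at least $2t$? The upper bounds of [1, 3, 5] have exponent $t^2+O(t)$. We lower the leading coefficient to $2\sqrt2-2<0.83$.

**Corollary 11.** *For $h=\alpha=3$ and $\ell=\varepsilon=1$,*
$$r_{\max}(q,t)\le96\,q^{(2\sqrt2-2)t^2+2t}.$$

*Proof.* In Lemma 9, take $n=3t$, $k=t$, $x=\lceil(\sqrt2-1)t\rceil$ and $v=t+1-x$. Then $1\le x\le(t+1)/2$, so $x\le v\le t$. Also $3k-x-v=2t-1$. Both exponents, $2tx$ and $t^2-x^2+t+x$, are at most $(2\sqrt2-2)t^2+2t$. ∎

## 4. Optimal scalar solutions for large $\alpha$

This section uses random polynomials, in the spirit of [12]. The following codimension estimate, and the idea of sorting components by their linear span, are due to Tseng [13]. We include a proof of the form that we need.

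**Lemma 12.** *Fix $s,D\ge1$, and let $K$ be a finite field of characteristic 2. Let $P_1,\dots,P_s$ be independent uniform forms of degree $D$ in $s+1$ variables over $K$. The probability that they have infinitely many common zeros in $\mathbb P^s(\overline K)$ is*
$$O_{s,D}\big(|K|^{-s(D-1)-2}\big).$$

*Proof.* Work over $\Omega=\overline{\mathbb F}_2$. By semicontinuity of fibre dimension, the tuples with infinitely many common zeros form a closed set $Z$ in the affine space of coefficients. A fixed variety of dimension $m$ has $O(|K|^m)$ points with coordinates in $K$. So it suffices to prove that
$$\operatorname{codim}Z\ge s(D-1)+2.$$

*An irreducible variety $C$ spanning $\mathbb P^j$ imposes at least $jD+1$ independent conditions on forms of degree $D$.* To see this, let $B_i$ be the degree-$i$ part of its homogeneous coordinate ring. This ring is a domain, so the kernel of $B_i\otimes B_1\to B_{i+1}$ contains no nonzero pure tensor. The pure tensors form a cone of dimension $\dim B_i+j$. Hence $\dim B_{i+1}\ge\dim B_i+j$, and the claim follows by induction.

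For $1\le j\le s$, let $Y_j$ be the set of $s$-tuples of degree-$D$ forms on $\mathbb P^j$ whose zero set is infinite but meets every hyperplane in a finite set. This is a difference of two closed sets. We claim that
$$\operatorname{codim}Y_j\ge(s-j+1)(jD+1).\tag{7}$$

Choose such forms independently and uniformly over a finite subfield $F$ of $\Omega$. Let $X_i$ be the zero set of the first $i$ forms, with $X_0=\mathbb P^j$. Call the index $i$ *idle* if $P_i$ vanishes on an irreducible component of $X_{i-1}$ that spans $\mathbb P^j$. By Bézout's inequality, $X_{i-1}$ has at most $D^s$ components. Thus, conditionally on the earlier forms, $i$ is idle with probability at most $D^s|F|^{-(jD+1)}$.

If the tuple lies in $Y_j$, then $X_s$ has a positive-dimensional component $C_s$, and this component spans $\mathbb P^j$. Extend it to a chain
$$C_s\subseteq C_{s-1}\subseteq\dots\subseteq C_0=\mathbb P^j,$$
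where $C_i$ is a component of $X_i$. At most $j-1$ of the inclusions are strict, so at least $s-j+1$ indices are idle. Hence the tuple lies in $Y_j$ with probability $O_{s,D}(|F|^{-(s-j+1)(jD+1)})$. This holds for every $F$, so the Lang–Weil estimate gives (7).

For a tuple in $Z$, take a minimal linear subspace $\Lambda\subseteq\mathbb P^s$ containing infinitely many of its zeros. If $\dim\Lambda=j$, then the restriction of the tuple to $\Lambda$ lies in $Y_j$. Restriction to $\Lambda$ is a surjective linear map, and $\Lambda$ varies in a Grassmannian of dimension $(j+1)(s-j)$. Therefore
$$\operatorname{codim}Z\ge\min_{1\le j\le s}\big[(s-j+1)(jD+1)-(j+1)(s-j)\big].$$
The bracket is concave in $j$. Its values at $j=1$ and $j=s$ are $s(D-1)+2$ and $sD+1$, respectively. Both are at least $s(D-1)+2$. ∎

**Proposition 13.** *Let $D=\lceil h/\ell\rceil+1$, and suppose that $\alpha>D^{\varepsilon+1}$. Then $r_{\max}(q,1)\ge q^{\ell(\varepsilon+1)}$ for every sufficiently large power $q$ of 2.*

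*Proof.* Put $s=\varepsilon+1$, $K=\mathbb F_{q^\ell}$ and $Q=q^\ell$. Choose a uniform $\mathbb F_q$-linear map $y\mapsto P_y$ from $\mathbb F_q^h$ to the space of degree-$D$ forms in $s+1$ variables over $K$.

Let $W\subseteq\mathbb F_q^h$ have dimension $s$. A basis of $W$ is mapped to $s$ independent uniform forms. The number of such subspaces $W$ is less than $4q^{sh}\le4Q^{s(D-1)}$. By Lemma 12, with probability $1-O(Q^{-2})$, the forms $\{P_y:y\in W\}$ have finitely many common zeros for every $W$. Fix such a map. By Bézout's theorem, each of these zero sets has at most $D^s$ points.

For each point of $\mathbb P^s(K)$, choose a representative $z\in K^{s+1}$ and define
$$A_z:\mathbb F_q^h\to K\cong\mathbb F_q^\ell,\qquad A_z(y)=P_y(z).$$
At most $D^s<\alpha$ of these maps vanish on any given $s$-dimensional subspace. So any $\alpha$ of them have common kernel of dimension at most $\varepsilon$. They form a scalar solution of length $|\mathbb P^s(K)|\ge Q^s$. ∎

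## 5. Proofs of the gap theorems

**Lemma 14.** *Let $a,\lambda,C>0$ be constants.*

1. *If $r_{\max}(q,1)\le Cq^a$ for all $q$, then $\log q_s\ge R/a-O(1)$.*
2. *If $r_{\max}(q,1)\ge q^a/C$ for all large powers $q$ of 2, then $\log q_s\le R/a+O(1)$.*
3. *If $r_{\max}(q,t)\le Cq^{\lambda t^2+Ct}$ for all $q,t$, then $\log q_v\ge\sqrt{R/\lambda}-O(1)$.*
4. *If $r_{\max}(2,t)\ge2^{\lambda t^2-Ct}$ for all large $t$, then $\log q_v\le\sqrt{R/\lambda}+O(1)$.*

*Proof.* Part 1 is immediate. For parts 2 and 4, take the least admissible $q$, respectively $t$, for which the given lower bound is at least $r$. For part 3, write $q_v=q^t$ for an optimal solution and put $z=t\log q$. Since $t^2\log q\le z^2$, we get $R\le\lambda z^2+Cz+\log C$. ∎

**Proof of Theorem 1.** Proposition 8(3) and Theorem 4, both with $t=1$, give
$$\frac R{\Delta(\mu+1)}-O(1)\le\log q_s\le\frac{cR}{\lfloor\Gamma\rfloor(\mu+1)}+O(1).\tag{8}$$

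Next we have $r_{\max}(q,t)\le4\alpha q^{\Gamma\mu t^2+O(t)}$. This is Proposition 8(1) when $h\le\alpha\ell$, and Proposition 8(2) when $h>\alpha\ell$. Theorem 4 gives $r_{\max}(2,t)\ge2^{\Gamma\mu t^2/c-O(t)}$. Hence
$$\sqrt{\frac R{\Gamma\mu}}-O(1)\le\log q_v\le\sqrt{\frac{cR}{\Gamma\mu}}+O(1).\tag{9}$$
Combining (8) and (9) proves the first assertion, and the lower bound in (3).

If $h\le\alpha\ell$, then $\lfloor\Gamma\rfloor=\Delta$, so the upper bound in (3) holds with the factor $c=\lceil h/\ell\rceil-1$. If $h>\alpha\ell$, then $\mu=\eta$, $c=\alpha-1$ and $\Delta=\ell+\varepsilon-\eta\le2\max\{\ell,\varepsilon+1\}$. Taking the better of (8) and (1) gives
$$g_+\le\frac{\alpha-1}{(\eta+1)\max\{\ell,\varepsilon+1\}}\le\frac{2(\alpha-1)}{\Delta(\mu+1)}.\qquad∎$$

**Proof of Theorem 2.** By (9), $\log q_v=O(\sqrt R)$. So Proposition 10 with $t=1$, together with Lemma 14(1), gives the bound on $g_-$.

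For $h=\alpha\ell$ we have $\eta=\varepsilon$ and $\Delta=\ell$. In the stated limit, the hypothesis $w\le\gamma_\alpha\ell$ eventually holds, and $w(\Delta+w)=(1+o(1))\ell(\varepsilon+1)$. The upper bound on $g_+$ is Theorem 1. ∎

The value $832$ in the example of Section 1.2 comes from applying Lemma 9 directly, with $n=300$, $k=100$, $x=4$ and $v=8$.

**Proof of Theorem 3.** Propositions 8(1) and 13 give
$$\log q_s=\frac R{\ell(\varepsilon+1)}+O(1).$$
Put $D=\lceil h/\ell\rceil+1$. Then $\alpha-1\ge D^2$, so $h\le\alpha\ell$, and (9) gives $\log q_v\ge\sqrt{R/(\ell\varepsilon)}-O(1)$. Also $\eta\ge(\alpha-D+1)\ell$, and therefore
$$\frac\eta{(\alpha-1)\ell}\ge1-\frac{D-2}{D^2}\ge\frac78.$$
By (1), Lemma 14(4) applies with $\lambda=\frac78\ell\varepsilon$. This gives the required upper bound on $\log q_v$. ∎

## 6. What remains open

We do not determine $g_\pm$ for all parameters, and we do not prove that $g_-=g_+$ in general. For $h=\alpha\ell$ and $1\ll\varepsilon\ll\ell$, the quantities $\ell(\varepsilon+1)g_\pm$ lie between $\gamma_\alpha-o(1)$ and $\alpha-1$. For $\alpha=3$ this leaves the interval from $3/2$ to $2$.

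When $\ell$ is small compared with $\max\{\varepsilon,\eta\}$, the bound (1) can still be better than Theorem 4. Our constructions are probabilistic, and we make no claim about minimal networks, where $\eta=0$.
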